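\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hb}[1]{(\textsf{A.#1})}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{A short existence proof for two-phase two-component flow\\ in porous media with a weakly soluble gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Jurak, Radi\v si\'c and \v Zgalji\'c Keko for the flow of a liquid
and a weakly soluble gas through a porous medium. With the chemical potentials as unknowns, one approximate problem and
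one passage to the limit replace four nested approximations. No minimum principle and no H\"older continuity assumptions
are needed. One clause of the original statement, square integrability of the liquid pressure, is obtained as stated
for bounded capillary pressure, and with the saturation as a weight otherwise. An explicit solution shows that
the unweighted property can fail.
\end{abstract}

\tableofcontents

\section{Introduction}

Corrosion in an underground repository of nuclear waste releases hydrogen into a water-saturated rock. Part of the
hydrogen dissolves and is transported in the liquid, and the rest forms a gas phase which may appear and disappear.
A model of this process, derived in \cite{BJS}, consists of two mass balances which degenerate when either phase is missing.
It has to be written in unknowns that keep their meaning in the absence of the gas phase. One such pair is
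the liquid pressure and the gas pressure, the latter being extended to the saturated region by the solubility law.

The analysis of degenerate two-phase flow relies on the global pressure \cite{ChJa} and, for compressible phases,
on test functions that are nonlinear in the pressures \cite{KS}. For the model with dissolution, the first existence results
\cite{Mik, Smai} required non-degeneracy. Degenerate mobilities were admitted in \cite{CSS}, with a uniformly
elliptic diffusion of the dissolved gas. Jurak, Radi\v si\'c and \v Zgalji\'c Keko \cite{JRZ} treated the physical
diffusion term, which vanishes with the liquid saturation, under a low solubility condition. Their proof is the only one
known to us. It uses a spectral projection, a regularization of the mobilities and the gas density, a time discretization
and an artificial capillary diffusion, and removes them one after another.

Here we take the two test functions of the energy estimate in \cite{JRZ} as the unknowns. The vector of masses is then
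the gradient of a convex function, the diffusion matrix is nonnegative, all coefficients are bounded, and the gas pressure
is nonnegative by construction. It is therefore enough to discretize time with a step $h$, add $h$ times the Laplacian,
and let $h\to0$.

The ingredients have the following origins. The use of a convex potential with implicit time stepping is due to
Alt and Luckhaus \cite{AL}, and Sma\"\i\ \cite{Smai} brought a non-degenerate version of the model into their class
by a change of variables. Regularizing in the entropy variables, so that the physical bounds hold automatically, is
the method of \cite{Jun}. Lemma~\ref{lem:gp} is classical, and Lemma~\ref{lem:diss} is the computation of
\cite[Lemma~3]{JRZ}. The compactness step is a nonlinear Aubin--Lions argument in the spirit of \cite{Mou, RS}.
We prove everything we need from these sources, and quote only textbook results.

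Two points in the statement of \cite[Theorem~1]{JRZ} need attention; we refer throughout to the arXiv version.
Its assumptions on the gas density contradict each other, so we drop one of them. It also asserts that the liquid pressure
is square integrable, which we do not prove when the capillary pressure is unbounded.
Both points are explained in Remarks~\ref{rem:assumptions} and \ref{rem:pl}.

Section~\ref{sec:model} contains the model and the assumptions, and Section~\ref{sec:theorem} the theorem and the new unknowns.
The approximate problem is solved in Section~\ref{sec:scheme} and estimated in Section~\ref{sec:est}, and the proof ends
in Section~\ref{sec:proof}. Section~\ref{sec:example}, which the proof does not use, gives the example concerning the liquid pressure.

\section{Mathematical model}
\label{sec:model}

The state of the fluid is described by the liquid pressure $p_l$ and the gas pseudo-pressure $p_g\ge0$. They determine
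the liquid saturation $S$, the concentration $u$ of dissolved gas, the phase densities $\rho_g,\rho_l$, and the mass $r$
of the gas component per pore volume:
\begin{equation}\label{second}
S=s(p_g-p_l),\quad u=\hat u(p_g),\quad \rho_g=\hat\rho_g(p_g),\quad \rho_l=\rho_l^{std}+u,\quad r=uS+\rho_g(1-S).
\end{equation}
Here $\rho_l^{std}>0$ is a constant and $s$ is the inverse of the capillary pressure curve $p_c$.
We put $p_c(0)=p_c(0+)\in(0,\infty]$, and extend $s$ by $1$ on $(-\infty,0]$ and by $0$ on $[p_c(0),\infty]$.
The mobilities $\lambda_l,\lambda_g$ are functions of $S$, and $\lambda=\lambda_l+\lambda_g$.

\subsection{Problem formulation}

Let $\Omega\subset\Rb^d$ be a bounded Lipschitz domain whose boundary is divided into $\Gamma_D$ and $\Gamma_N$, with
$|\Gamma_D|>0$. In $Q_T=\Omega\times(0,T)$ we consider
\begin{equation}\label{system}
\Phi\,\partial_tS-\dv\Jb_1+F_PS=F_I,\qquad \Phi\,\partial_tr-\dv\Jb_2+F_Pr=0,
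\end{equation}
where, with $\gb$ the constant gravity vector,
\begin{equation}\label{fluxes}
\begin{split}
\Jb_1&=\lambda_l\Kb(\nabla p_l-\rho_l\gb)-\frac{\Phi SD}{\rho_l}\nabla u,\\
\Jb_2&=u\lambda_l\Kb(\nabla p_l-\rho_l\gb)+\rho_g\lambda_g\Kb(\nabla p_g-\rho_g\gb)+\Phi SD\frac{\rho_l^{std}}{\rho_l}\nabla u\\
&=u\Jb_1+\rho_g\lambda_g\Kb(\nabla p_g-\rho_g\gb)+\Phi SD\nabla u .
\end{split}
\end{equation}
The boundary conditions are $p_l=p_g=0$ on $\Gamma_D$ and $\Jb_1\cdot\mathbf n=\Jb_2\cdot\mathbf n=0$ on $\Gamma_N$.
The initial values $S^0,r^0$ are computed by (\ref{second}) from given pressures $p_l^0,p_g^0$.
We use the space $V=\{\varphi\in H^1(\Omega):\varphi=0\text{ on }\Gamma_D\}$ with the norm $\|\nabla\varphi\|_{L^2(\Omega)}$,
and $\Phi\,\partial_t v$ stands for $\partial_t(\Phi v)$.

\subsection{Main assumptions}

\begin{itemize}
\item[\Hb{1}] $\Phi,D\in L^\infty(\Omega)$ are bounded below by positive constants.

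\item[\Hb{2}] $\Kb\in L^\infty(\Omega)^{d\times d}$, and $\Kb\xi\cdot\xi\ge k_m|\xi|^2$ for all $\xi\in\Rb^d$, with $k_m>0$.

\item[\Hb{3}] $\lambda_l=kr_l/\mu_l$ and $\lambda_g=kr_g/\mu_g$, with constants $\mu_l,\mu_g>0$ and nonnegative
$kr_l,kr_g\in C([0,1])$. Moreover $kr_l(0)=kr_g(1)=0$, $kr_l+kr_g>0$ on $[0,1]$, and $kr_l(S)\ge a_lS^2$ with $a_l>0$.

\item[\Hb{4}] $p_c\in C^1(0,1)\cap C((0,1])$, $p_c'<0$, $p_c(1)=0$, and $M_{p_c}=\int_0^1p_c\,dS<\infty$.

\item[\Hb{5}] $\hat u\in C^1([0,\infty))$ is bounded, $\hat u(0)=0$, and $0<\hat u'\le M_g$.
With $z=\min_{[0,1]}(kr_g(S)+S)>0$, the low solubility condition holds a.e.\ in $\Omega$:
\begin{equation}\label{lowsol}
\frac{\Phi D\mu_l}{\rho_l^{std}k_m}
\max\left(\frac{\rho_M}{\rho_l^{std}a_lz},\ \sqrt{\frac{\mu_g}{\mu_la_lz}}\right)<\frac1{M_g}.
\end{equation}

\item[\Hb{6}] $\hat\rho_g$ is continuous and strictly increasing on $[0,\infty)$, $\hat\rho_g(0)=0$, $\hat\rho_g\le\rho_M$,
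and $\int_0^1d\sigma/\hat\rho_g(\sigma)<\infty$.

\item[\Hb{7}] $F_I,F_P\in L^2(Q_T)$ are nonnegative.

\item[\Hb{8}] With $\gamma=\sqrt{\lambda_l\lambda_g/\lambda}$, the function $\alpha=-\gamma p_c'$ is bounded and positive on $(0,1)$.
\end{itemize}
These assumptions are in force from now on. The letters $c$ and $C$ denote positive constants that depend only on the data.

\begin{remark}\label{rem:assumptions}
Each assumption is implied by the one with the same number in \cite{JRZ}. We do not need the H\"older continuity required
there in \Hb{8} and \Hb{9}. We have also removed from \Hb{6} the requirement that $\hat\rho_g$ have a bounded derivative.
Together with $\hat\rho_g(0)=0$ it gives $\hat\rho_g(\sigma)\le C\sigma$, which is incompatible with
$\int_0^1d\sigma/\hat\rho_g<\infty$. We keep the integrability condition, on which the energy estimate of \cite{JRZ} rests.
Section~\ref{sec:example} contains data satisfying all the assumptions above.
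\end{remark}

Condition (\ref{lowsol}) is used only in the next lemma.

\begin{lemma}\label{lem:diss}
Let $S\in[0,1]$, $p_g\ge0$ and $\xi_l,\xi_2\in\Rb^d$, and put $\xi_g=\rho_g\xi_2$, $\xi_u=\hat u'(p_g)\xi_g$. Then, a.e.\ in $\Omega$,
\begin{equation}\label{diss}
\lambda_l\Kb\xi_l\cdot\xi_l+\lambda_g\Kb\xi_g\cdot\xi_g+\Phi SD\,\xi_u\cdot\xi_2-\frac{\Phi SD}{\rho_l}\xi_u\cdot\xi_l
\ \ge\ c\big(\lambda_l|\xi_l|^2+\lambda_g|\xi_g|^2+|\xi_u|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Condition (\ref{lowsol}) can be rewritten as
\[
c_D:=\frac{\Phi^2D^2\mu_l}{(\rho_l^{std})^2k_ma_l}<z\min\left(\frac{k_m}{\mu_gM_g^2},\frac{\Phi D}{\rho_MM_g}\right).
\]
Let $X=k_m\lambda_l|\xi_l|^2$ and $Y=k_m\lambda_g|\xi_g|^2+\Phi SD\,\xi_u\cdot\xi_2$.
From $|\xi_u|\le M_g|\xi_g|$ and $|\xi_u|^2\le\rho_MM_g\,\xi_u\cdot\xi_2$ we get
$Y\ge z^{-1}(kr_g+S)c_D|\xi_u|^2\ge c_D|\xi_u|^2$.
Since $\rho_l\ge\rho_l^{std}$ and $S^2\le\mu_l\lambda_l/a_l$, the square of the fourth term in (\ref{diss}) is at most
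$c_D|\xi_u|^2X\le XY$. The left side of (\ref{diss}) is thus at least $X+Y-\sqrt{XY}\ge(X+Y)/2$.
Finally, $2Y\ge k_m\lambda_g|\xi_g|^2+c_D|\xi_u|^2$, and $c_D$ is bounded below by \Hb{1}.
\end{proof}

\subsection{The global pressure}

Define
\begin{equation}\label{gp}
\hat P(S)=\int_S^1\frac{\lambda_l}{\lambda}\,p_c'\,dS',\qquad \beta(S)=-\int_S^1\alpha\,dS',\qquad p=\max(p_l,p_g)+\hat P(S).
\end{equation}
The function $\beta$ is continuous and strictly increasing on $[0,1]$. The function $\hat P$ is also continuous on $[0,1]$,
because $\lambda_l|p_c'|/\lambda=\alpha\sqrt{\lambda_l/(\lambda\lambda_g)}$ is bounded near $S=0$. In particular,
\begin{equation}\label{pbound}
\max(p_l,p_g)\le p+C.
\end{equation}
For $S>0$ we have $p=p_l-\int_S^1(\lambda_g/\lambda)p_c'\,dS'$, so $p$ is the global pressure of \cite{ChJa, JRZ}.
Our $\beta$ differs from that of \cite{JRZ} by the constant that makes it vanish on $\Gamma_D$.

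\begin{lemma}\label{lem:gp}
If $p_l,p_g\in V$, then $p,\beta(S)\in V$ and
\begin{gather}
\lambda_l\nabla p_l=\lambda_l\nabla p+\gamma\nabla\beta(S),\qquad
\lambda_g\nabla p_g=\lambda_g\nabla p-\gamma\nabla\beta(S),\label{gp-flux}\\
\lambda_l|\nabla p_l|^2+\lambda_g|\nabla p_g|^2=\lambda|\nabla p|^2+|\nabla\beta(S)|^2.\label{gp-square}
\end{gather}
\end{lemma}
\begin{proof}
The substitution $S'=s(\sigma)$, together with $\lambda_l(0)=\lambda_g(1)=0$, gives
\[
p=p_g-\int_0^{p_g-p_l}\frac{\lambda_l}{\lambda}(s(\sigma))\,d\sigma,\qquad
\beta(S)=-\int_0^{p_g-p_l}\gamma(s(\sigma))\,d\sigma .
\]
These are Lipschitz $C^1$ functions of $(p_l,p_g)$ which vanish at the origin. By the chain rule they belong to $V$, with
$\lambda\nabla p=\lambda_l\nabla p_l+\lambda_g\nabla p_g$ and $\nabla\beta(S)=\gamma\nabla(p_l-p_g)$.
Inserting these expressions yields (\ref{gp-flux}) and (\ref{gp-square}).
\end{proof}

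The phase pressures of a weak solution need not lie in $V$. As in \cite{JRZ}, the products
$\lambda_l\nabla p_l$ and $\lambda_g\nabla p_g$ in (\ref{fluxes}) then mean the right sides of (\ref{gp-flux}).

\section{Existence theorem}
\label{sec:theorem}

\begin{theorem}\label{TM}
Assume \Hb{1}--\Hb{8}, and let $p_l^0,p_g^0\in L^2(\Omega)$ with $p_g^0\ge0$. There are measurable functions
$p_g\colon Q_T\to[0,\infty)$ and $p_l\colon Q_T\to[-\infty,\infty)$ which, with the notation (\ref{second}) and (\ref{gp}),
have the following properties.
\begin{itemize}
\item[(a)] $p_g\in L^2(Q_T)$, \ $p,u,\beta(S)\in L^2(0,T;V)$, \ and $\Phi\,\partial_tS,\ \Phi\,\partial_tr\in L^2(0,T;V')$.

\item[(b)] For all $\varphi,\psi\in L^2(0,T;V)$,
\begin{align*}
\int_0^T\langle\Phi\,\partial_tS,\varphi\rangle\,dt+\int_{Q_T}(\Jb_1\cdot\nabla\varphi+F_PS\varphi)\,dx\,dt&=\int_{Q_T}F_I\varphi\,dx\,dt,\\
\int_0^T\langle\Phi\,\partial_tr,\psi\rangle\,dt+\int_{Q_T}(\Jb_2\cdot\nabla\psi+F_Pr\psi)\,dx\,dt&=0.
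\end{align*}

\item[(c)] For every $\psi\in V$, the integrals $\int_\Omega\Phi S\psi\,dx$ and $\int_\Omega\Phi r\psi\,dx$ are continuous
in $t\in[0,T]$. At $t=0$ they equal $\int_\Omega\Phi S^0\psi\,dx$ and $\int_\Omega\Phi r^0\psi\,dx$.

\item[(d)] $p_l=m-p_c(S)$ with $m\in L^2(Q_T)$. Hence $p_l\in L^2(Q_T)$ if $p_c$ is bounded.
In every case $p_l$ is finite on $\{S>0\}$ and $Sp_l$ is square integrable there.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:pl}
These are the conclusions of \cite[Theorem~1]{JRZ}, except that $p_l\in L^2(Q_T)$ is asserted there for unbounded $p_c$ as well.
We do not prove that assertion. It is not established in \cite{JRZ} either: the estimates there control $Sp_l$
(see \cite[Lemma~2]{JRZ}), as in (d), but not $p_l$. The assertion would imply $S>0$ a.e., whereas
Proposition~\ref{prop:dry} gives a regular solution, with admissible data, whose saturation vanishes on an open set.
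\end{remark}

We now introduce the unknowns used in the proof. By \Hb{6}, the function $M(\sigma)=\int_0^\sigma d\sigma'/\hat\rho_g(\sigma')$
is an increasing bijection of $[0,\infty)$, and $M(\sigma)\le C(1+\sigma)$. Let $\pi$ be its inverse, extended by zero to
negative arguments. Since $\hat\rho_g(0)=0$, we have $\pi\in C^1(\Rb)$ and $\pi'=\hat\rho_g(\pi)$.
For arbitrary $w=(w_1,w_2)\in\Rb^2$ put
\begin{equation}\label{change}
p_g=\pi(w_2),\qquad p_l=w_1+\int_0^{w_2}\hat u(\pi(y))\,dy .
\end{equation}
Then $p_g\ge0$ and $w_1\le p_l$. All quantities in (\ref{second}) become bounded continuous functions of $w\in\Rb^2$,
and we write $b(w)=(S,r)$. Taking $w_2^0=M(p_g^0)$ and solving (\ref{change}) for $w_1^0$, we obtain
$w^0\in L^2(\Omega)^2$ with $b(w^0)=(S^0,r^0)$.

\begin{lemma}\label{lem:energy}
There is a continuous function $\Ec$ such that, for all $w,w^*\in\Rb^2$,
\[
0\le\Ec(w)\le C|w|,\qquad (b(w)-b(w^*))\cdot w\ge\Ec(w)-\Ec(w^*).
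\]
Moreover, $b(w)\cdot w\ge-M_{p_c}$.
\end{lemma}
\begin{proof}
Let
\[
\Psi=p_g-\int_0^{p_g-p_l}s(\sigma)\,d\sigma .
\]
As a function of $(p_l,p_g)$ this is convex, since $s$ is nonincreasing. It is also nondecreasing in each argument,
since its partial derivatives are $S$ and $1-S$. Both pressures in (\ref{change}) are convex functions of $w$,
because $\hat\rho_g(\pi)$ and $\hat u(\pi)$ are nondecreasing. Hence $\Psi$ is convex in $w$, and
\[
\nabla_w\Psi=S\,(1,u)+(1-S)\,(0,\rho_g)=b(w).
\]
Put $\Ec(w)=b(w)\cdot w-\Psi(w)$. The inequality involving $w^*$ is then the convexity inequality
$\Psi(w)\ge\Psi(w^*)+b(w^*)\cdot(w-w^*)$. As $\Psi(0)=0$, the choice $w=0$ gives $\Ec\ge0$, and the boundedness of $b$
gives $\Ec(w)\le C|w|$. Finally, $b(w)\cdot w\ge\Psi(w)\ge-\int_0^\infty s\,d\sigma=-M_{p_c}$.
\end{proof}

For $\xi=(\xi_1,\xi_2)\in\Rb^d\times\Rb^d$ let
\[
\xi_l=\xi_1+u\xi_2,\qquad \xi_g=\rho_g\xi_2,\qquad \xi_u=\hat u'(p_g)\xi_g .
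\]
The functions $p_l,p_g,u$ of $w$ are $C^1$, Lipschitz, and zero at the origin. So if $w\in V^2$, then $p_l,p_g,u\in V$,
and their gradients are $\xi_l,\xi_g,\xi_u$ with $\xi=\nabla w$. The fluxes (\ref{fluxes}) therefore take the form
$\Jb=(\Jb_1,\Jb_2)=\Ac(x,w)\nabla w-G(x,w)$, where
\begin{align*}
(\Ac\xi)_1&=\lambda_l\Kb\xi_l-\frac{\Phi SD}{\rho_l}\xi_u, &
(\Ac\xi)_2&=u(\Ac\xi)_1+\rho_g\lambda_g\Kb\xi_g+\Phi SD\,\xi_u,\\
G_1&=\rho_l\lambda_l\Kb\gb, & G_2&=uG_1+\rho_g^2\lambda_g\Kb\gb .
\end{align*}
Both $\Ac$ and $G$ are bounded, measurable in $x$ and continuous in $w$.
Write $\xi:\zeta=\xi_1\cdot\zeta_1+\xi_2\cdot\zeta_2$. Then $\Ac\xi:\xi$ is the left side of (\ref{diss}), and
$G:\xi=\Kb\gb\cdot(\rho_l\lambda_l\xi_l+\rho_g\lambda_g\xi_g)$. Consequently, for all $w$ and $\xi$,
\begin{equation}\label{structure}
\Ac\xi:\xi\ge c\,\Dc,\qquad |G:\xi|\le C\sqrt{\Dc},\qquad\text{where }\ \Dc=\lambda_l|\xi_l|^2+\lambda_g|\xi_g|^2+|\xi_u|^2 .
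\end{equation}

\section{Regularized problem and time discretization}
\label{sec:scheme}

Let $h=T/N$ with $N\in\mathbb N$, and let $F_I^k,F_P^k$ be the time averages of $F_I,F_P$ over $((k-1)h,kh]$.
Starting from $w^0$, we look for $w^1,\dots,w^N\in V^2$ such that
\begin{equation}\label{scheme}
\begin{split}
\int_\Omega\Phi\,\frac{b(w^k)-b(w^{k-1})}{h}\cdot\varphi\,dx
&+\int_\Omega\big(\Ac(x,w^k)\nabla w^k-G(x,w^k)+h\nabla w^k\big):\nabla\varphi\,dx\\
&=\int_\Omega\big(F_I^k\varphi_1-F_P^k\,b(w^k)\cdot\varphi\big)\,dx\qquad\text{for all }\varphi\in V^2 .
\end{split}
\end{equation}

\begin{proposition}
For every $w^{k-1}\in L^2(\Omega)^2$, problem (\ref{scheme}) has a solution $w^k\in V^2$.
\end{proposition}
\begin{proof}
Given $v\in L^2(\Omega)^2$, replace $w^k$ by $v$ in the arguments of $b$, $\Ac$ and $G$. By (\ref{structure}), the resulting
linear problem is coercive on $V^2$ with constant $h$, so the Lax--Milgram lemma gives a unique solution $\Tc v$.
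Since $b$ and $G$ are bounded, $\|\Tc v\|_{V^2}$ is bounded independently of $v$. The range of $\Tc$ is thus relatively
compact in $L^2(\Omega)^2$.

Let $v_n\to v$ in $L^2(\Omega)^2$. Every subsequence has a further subsequence along which $v_n\to v$ a.e.\ and $\Tc v_n$
converges weakly in $V^2$ and strongly in $L^2(\Omega)^2$. By dominated convergence in the coefficients, the limit solves
the linear problem for $v$, so it equals $\Tc v$. Hence $\Tc$ is a continuous map of $L^2(\Omega)^2$ into a compact subset,
and it has a fixed point by Schauder's theorem.
\end{proof}

\section{Uniform estimates with respect to $h$}
\label{sec:est}

Let $w_h$, $F_{I,h}$, $F_{P,h}$ be equal to $w^k$, $F_I^k$, $F_P^k$ on $((k-1)h,kh]$. The index $h$ also marks quantities
computed from $w_h$, such as $b_h=b(w_h)$, $p_h$ and $\Jb_h$. Let $\tilde b_h$ be the continuous function, piecewise affine in time,
with the values $b(w^k)$ at $t=kh$. By (\ref{scheme}), for all $\varphi\in L^2(0,T;V)^2$,
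\begin{equation}\label{scheme-t}
\int_0^T\langle\Phi\,\partial_t\tilde b_h,\varphi\rangle\,dt+\int_{Q_T}(\Jb_h+h\nabla w_h):\nabla\varphi\,dx\,dt
=\int_{Q_T}(F_{I,h}\varphi_1-F_{P,h}\,b_h\cdot\varphi)\,dx\,dt .
\end{equation}

\begin{lemma}\label{lem:est}
Uniformly in $h$, the functions $p_h$, $\beta(S_h)$, $u_h$ and the components of $\sqrt h\,w_h$ are bounded in $L^2(0,T;V)$,
and $\Phi\,\partial_t\tilde b_h$ is bounded in $L^2(0,T;V')^2$.
\end{lemma}
\begin{proof}
Let $\Dc^k$ be the value of $\Dc$ for $w=w^k$ and $\xi=\nabla w^k$. By (\ref{gp-square}) and $\min\lambda>0$,
\begin{equation}\label{Dk}
\|p^k\|_V^2+\|\beta(S^k)\|_V^2+\|u^k\|_V^2\le C\int_\Omega\Dc^k\,dx .
\end{equation}
Take $\varphi=w^k$ in (\ref{scheme}). We use Lemma~\ref{lem:energy}, (\ref{structure}), and the bound
$w_1^k\le p_l^k\le p^k+C$ from (\ref{pbound}). As the sources are nonnegative, we obtain
\begin{multline*}
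\frac1h\int_\Omega\Phi\big(\Ec(w^k)-\Ec(w^{k-1})\big)\,dx+c\int_\Omega\Dc^k\,dx+h\|w^k\|_{V^2}^2\\
\le\int_\Omega\big(C\sqrt{\Dc^k}+F_I^k(p^k+C)+M_{p_c}F_P^k\big)\,dx .
\end{multline*}
By (\ref{Dk}) and the inequalities of Poincar\'e and Young, the right side is at most
\[
\frac c2\int_\Omega\Dc^k\,dx+C\big(1+\|F_I^k\|_{L^2(\Omega)}^2+\|F_P^k\|_{L^2(\Omega)}^2\big).
\]
Multiply by $h$ and sum over $k$. Since $\Ec(w^N)\ge0$, $\Ec(w^0)\in L^1(\Omega)$, and time averaging does not increase
the $L^2(Q_T)$ norm, the bounds in $L^2(0,T;V)$ follow from (\ref{Dk}).
By (\ref{fluxes}) and (\ref{gp-flux}), $\Jb_h$ is then bounded in $L^2$, and (\ref{scheme-t}) gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{TM}}
\label{sec:proof}

\begin{lemma}\label{lem:comp}
There are functions $S$ and $p_g$, with $0\le S\le1$ and $0\le p_g\in L^2(Q_T)$, such that along a subsequence $h\to0$
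\[
S_h\to S,\quad p_{g,h}\to p_g\quad\text{a.e.\ in }Q_T,\qquad
p_{g,h}\rightharpoonup p_g,\quad \tilde b_h\rightharpoonup(S,r)\quad\text{weakly in }L^2,
\]
where $r=\hat u(p_g)S+\hat\rho_g(p_g)(1-S)$. The pair $(S,r)$ is weakly continuous from $[0,T]$ to $L^2(\Omega)^2$ and equals
$(S^0,r^0)$ at $t=0$.
\end{lemma}
\begin{proof}
\textbf{Step 1. Weak convergence at each time.}
Fix $\varphi\in V^2$. By Lemma~\ref{lem:est}, the functions $t\mapsto\int_\Omega\Phi\,\tilde b_h(t)\cdot\varphi\,dx$ are bounded in
$H^1(0,T)$, hence in $C^{1/2}([0,T])$. In particular they change by $O(\sqrt h)$ when $\tilde b_h$ is replaced by $b_h$.
Now $b_h$ and $\tilde b_h$ are uniformly bounded, and the products $\Phi\varphi$ are dense in $L^2(\Omega)^2$.
The Arzel\`a--Ascoli theorem and a diagonal argument therefore give a subsequence and a weakly continuous
$B\colon[0,T]\to L^2(\Omega)^2$, with $B(0)=(S^0,r^0)$, such that
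\[
\tilde b_h(t)\rightharpoonup B(t),\qquad b_h(t)\rightharpoonup B(t)\qquad\text{in }L^2(\Omega)^2\text{ for every }t\in(0,T].
\]
By dominated convergence, $\tilde b_h\rightharpoonup B$ in $L^2(Q_T)^2$ as well.

\textbf{Step 2. Two homeomorphisms.}
Extend $\hat u$ and $\hat\rho_g$ to $p_g=\infty$ by their finite limits. Since $\beta$, $\hat u$ and $\hat\rho_g$ are strictly increasing,
the continuous maps
\[
(S,p_g)\mapsto\big(\beta(S),\hat u(p_g)\big),\qquad (S,p_g)\mapsto\big(S,\ \hat u(p_g)S+\hat\rho_g(p_g)(1-S)\big)
\]
are injective on the compact space $[0,1]\times[0,\infty]$. They are thus homeomorphisms onto their images.
In particular $b_h=\Theta(v_h)$, where $v_h=(\beta(S_h),u_h)$ and $\Theta$ is a fixed continuous function on a compact set.

\textbf{Step 3. Strong convergence.}
Fix $R>0$, and put
\[
e_h(t)=\|b_h(t)-B(t)\|_{L^2(\Omega)^2}^2,\qquad I_h=\{t\in(0,T]:\|v_h(t)\|_{V^2}\le R\}.
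\]
For each $t$ we have $e_h(t)\mathbf 1_{I_h}(t)\to0$. Indeed, by Rellich's theorem, any subsequence with $t\in I_h$ has a further
subsequence along which $v_h(t)$ converges a.e.\ in $\Omega$. Along it $b_h(t)=\Theta(v_h(t))$ converges in $L^2(\Omega)^2$,
and the limit is $B(t)$ by Step~1. The functions $e_h$ are uniformly bounded, and $|(0,T]\setminus I_h|\le C/R^2$ by
Lemma~\ref{lem:est}. Dominated convergence gives
\[
\limsup_{h\to0}\int_0^Te_h\,dt\le C/R^2 .
\]
As $R$ is arbitrary, $b_h\to B$ in $L^2(Q_T)^2$, and a.e.\ along a subsequence.

By the second homeomorphism, $(S_h,p_{g,h})$ converges a.e.\ to a pair $(S,p_g)$ with values in $[0,1]\times[0,\infty]$, and $B=(S,r)$.
By (\ref{pbound}), $p_{g,h}$ is bounded in $L^2(Q_T)$. Hence $p_g\in L^2(Q_T)$ by Fatou's lemma, and $p_{g,h}\rightharpoonup p_g$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{TM}]
By Lemmas~\ref{lem:est} and \ref{lem:comp}, along a further subsequence and for some $p$,
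\begin{gather*}
p_h\rightharpoonup p,\qquad \beta(S_h)\rightharpoonup\beta(S),\qquad u_h\rightharpoonup u=\hat u(p_g)\qquad\text{in }L^2(0,T;V),\\
\Phi\,\partial_t\tilde b_h\rightharpoonup\Phi\,\partial_t(S,r)\qquad\text{in }L^2(0,T;V')^2 .
\end{gather*}

We first recover the liquid pressure. The functions $m_h=\max(p_{l,h},p_{g,h})=p_h-\hat P(S_h)$ converge weakly in $L^2(Q_T)$
to $m=p-\hat P(S)$. The relations $m_h\ge p_{g,h}$ and $(1-S_h)(m_h-p_{g,h})=0$ pass to the limit, so that
\[
m\ge p_g,\qquad (1-S)(m-p_g)=0\qquad\text{a.e.\ in }Q_T.
\]
Define $p_l=m-p_c(S)$. Where $S=1$ we have $p_l=m\ge p_g$, and where $S<1$ we have $m=p_g$ and $p_g-p_l=p_c(S)$.
In both cases $S=s(p_g-p_l)$ and $m=\max(p_l,p_g)$. Thus $S$ and $p$ are the saturation and the global pressure of the pair
$(p_l,p_g)$. This proves (a), and also (d), because $Sp_c(S)\le M_{p_c}$ for $S>0$. Property (c) is contained in Lemma~\ref{lem:comp}.

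By (\ref{fluxes}) and (\ref{gp-flux}), each term of $\Jb_h$ is the product of a uniformly bounded, a.e.\ convergent coefficient
with one of $\nabla p_h$, $\nabla\beta(S_h)$, $\nabla u_h$, $\gb$. Hence $\Jb_h\rightharpoonup\Jb$ weakly in $L^2$.
Furthermore, $\|h\nabla w_h\|_{L^2}\le C\sqrt h$, and $F_{I,h}\to F_I$, $F_{P,h}\to F_P$ in $L^2(Q_T)$.
Letting $h\to0$ in (\ref{scheme-t}) gives (b).
\end{proof}

\section{A solution with a dry zone}
\label{sec:example}

This section serves only to support Remark~\ref{rem:pl}. The diffusive flux of the liquid component is linear in $S$,
while its mobility may be quadratic. Diffusion can then carry all the liquid away from an impermeable wall in finite time.

\begin{proposition}\label{prop:dry}
There are data satisfying the assumptions of Theorem~\ref{TM}, with $p_c(0)=\infty$ and bounded $F_I,F_P$, and a solution
with the properties (a)--(d), such that $S,p_g\in C^2(\overline{Q_T})$ and $S=0$ on a nonempty open set.
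In particular, $p_l\notin L^2(Q_T)$.
\end{proposition}
\begin{proof}
Let $\Omega=(0,1)$, $\Gamma_D=\{1\}$, $\Phi=\Kb=D=\gb=\mu_g=1$, $\mu_l=\rho_l^{std}=4$, and
\[
kr_l=S^2,\qquad kr_g=1-S,\qquad p_c=\log(1-\log S).
\]
Choose $\hat u$ and $\hat\rho_g$ as in \Hb{5} and \Hb{6}, with $M_g=1$, $\rho_M=3$, $\hat u(\sigma)=\sigma$ on $[0,2]$, and
$\hat\rho_g(\sigma)=\sigma$ on $[1/3,2]$. Then $a_l=z=1$, the left side of (\ref{lowsol}) is $3/4$, and
$\alpha=\sqrt{1-S}/((2-S)(1-\log S))$ satisfies \Hb{8}. The function $\Lambda(S)=\int_0^S\lambda_l|p_c'|\,dS'$ has the derivative
$S/(4-4\log S)$, so $\Lambda\in C^2([0,1])$.

Take a smooth $q$ on $[0,1]$ with $0<q\le2$ on $[0,1)$, $q=e^x$ on $[0,1/2]$, and $q=e-e^x$ near $x=1$.
Take a nondecreasing $\chi\in C^2(\Rb)$ with $\chi(y)=\max(y,0)^3$ for $y\le1/8$ and $\chi(y)=1$ for $y\ge1/4$.
For a constant $L\ge1$ put $T=1/L$, $y=x-t/20$, and
\[
p_g=e^{-Lt}q(x),\qquad S=\chi(y),\qquad p_l=p_g-p_c(S).
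\]
The initial pressures belong to $L^2(\Omega)$, both pressures vanish at $x=1$, and $S=0$ for $x<t/20$.
It remains to find admissible sources. Since $e^{-1}\le e^{-Lt}\le1$, the constants below do not depend on $L$.

For $x\ge1/2$ we have $S=1$, and for $x\le1/2$ we have $\partial_xp_g=p_g=\rho_g$. Hence $r=u=p_g$ everywhere, the Darcy flux
of the gas vanishes, and
\[
\Jb_1=\partial_x\Lambda(S)+\frac{S^2}4(\partial_xu-4-u)-\frac{S\,\partial_xu}{4+u},\qquad \Jb_2=u\Jb_1+S\,\partial_xu .
\]
Both fluxes vanish at $x=0$ and have bounded $x$-derivatives. Equations (\ref{system}) hold with
\[
F_P=L+\frac{\partial_x\Jb_2}{u},\qquad F_I=\partial_tS-\partial_x\Jb_1+SF_P .
\]
Near $x=1$ we have $\Jb_1=-1+O(u)$ and $\partial_x^2u=\partial_xu$, so
$\partial_x\Jb_2=u\,\partial_x\Jb_1+(\Jb_1+1)\partial_xu=O(u)$. Elsewhere $u$ is bounded below.
Thus $|F_P-L|\le C$, both sources are bounded, and $F_P\ge0$ for large $L$.

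For $y\le0$ we have $F_I=0$. For $0<y\le1/8$ we have $\partial_xu=u\ge1/3$, and therefore
\[
\partial_tS-\partial_x\Jb_1=3y^2\Big(\frac u{4+u}-\frac1{20}\Big)+O(y^3),\qquad \frac u{4+u}\ge\frac1{13}.
\]
So $F_I\ge0$ for $y\le y_0$, with some $y_0\in(0,1/8]$ independent of $L$. For $y\ge y_0$ we have
$F_I\ge y_0^3(L-C)-C$, which is positive for large $L$.
\end{proof}

We have no uniqueness result, so Proposition~\ref{prop:dry} does not exclude a second solution with the same data and with
$p_l\in L^2(Q_T)$. It shows that this property does not follow from the equations and the assumptions, even when $S$ and $p_g$
are of class $C^2$.

\end{document}
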